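\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Plax}{Plax}
\DeclareMathOperator{\Styl}{Styl}
\newcommand{\Orb}{\mathcal O}
\newcommand{\J}{\mathcal J}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ov}{\overline}

\title{Stylic monoids and Borel orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{stylic monoid, plactic monoid, Littelmann paths, reductive monoid, Bruhat order, $\J$-order, NP-completeness}

\begin{document}

\begin{abstract}
We construct stylic monoids in all Lie types and identify them geometrically. To a reductive algebraic monoid $M$ corresponds a cone of cocharacters. Littelmann's plactic monoid acts on the faces of this cone; when $M$ is the monoid of all matrices, this is Schensted insertion into columns. We prove that the finite monoid defined by this action is isomorphic to the monoid of closures of $B\times B$-orbits in the closure of a Borel subgroup $B$ of $M$. The proof rests on an extension to all types of Schensted's theorem on decreasing subwords. The stylic monoid is syntactic, its elements are counted by Bruhat intervals, and its $\J$-order is graded by codimension; we determine the covering relations and the quiver. Finally, we settle the problem, left open by Abram and Reutenauer, of a direct criterion for the $\J$-order of their monoid: deciding this order is NP-complete. The same holds for the two-sided weak order on permutations.
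\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Words on $[n]=\{1,\ldots,n\}$ act on columns by Schensted insertion. Abram and Reutenauer \cite{AR} named {\it stylic monoid} the resulting finite quotient of the plactic monoid; we denote it by $\Styl_n$. They showed that it has as many elements as there are partitions of a set of size $n+1$, and that it is presented by the Knuth relations and the relations $a^2=a$. They also showed that it is $\J$-trivial with a graded $\J$-order, and that it is the syntactic monoid of the length of the longest strictly decreasing subword. Later work has dealt with its identities \cite{AiR,Vo}, its quiver \cite{ARS}, similar quotients of related monoids \cite{AHMNT}, and its map onto the Catalan monoid \cite{St}.

Two questions remained. First, Littelmann \cite{L3} defined a plactic monoid for every root system, whereas the theory of $\Styl_n$ depends on insertion algorithms for tableaux. Is there a stylic monoid in every type, and what are its elements? Second, the $\J$-order of $\Styl_n$ is a natural order on set partitions, for which no direct criterion was found in \cite[Section 11.3]{AR}. Is there one? We answer both questions.

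Our data are a connected reductive group $G$ and a cone $C$ of cocharacters, stable under the Weyl group. Letters are vectors of $C$, and the role of columns is played by the faces of $C$. The classical case is $G=\GL_n$ with the positive orthant, whose faces are the subsets of $[n]$.

The first main result extends Schensted's theorem to all types (Theorem \ref{schensted}). The shape of a word lies in a given face if and only if its letters can be placed in a Bruhat-increasing sequence of conjugates of this face. For $\GL_n$, such a sequence decomposes the word into a given number of increasing subwords.

The second main result is the central one (Theorem \ref{main}). The cone $C$ defines a reductive monoid $M$, in which each letter $\mu$ has a limit $e_\mu$. Let $B$ be a Borel subgroup of $G$. Then
$$
\mu_1\cdots\mu_r\longmapsto \ov{Be_{\mu_1}Be_{\mu_2}B\cdots e_{\mu_r}B}
$$
induces an isomorphism from the stylic monoid onto the monoid of all $B\times B$-orbit closures in $\ov B$. Here the stylic monoid may be defined either syntactically or by its action on faces (Theorem \ref{action}). Its cardinality follows (Corollary \ref{card}). In particular, $\Styl_n$ is the monoid of orbit closures of triangular matrices, and the Bell numbers appear because they count triangular rook placements.

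The third main result is that the $\J$-order is graded by codimension, in every type (Theorem \ref{graded}). The elements covered by an orbit closure are the components of the zero set of a single minor. For $\Styl_n$, this gives a new proof of the grading, with no insertion algorithm, and a description of the covering relations. We also obtain the quiver in all types (Corollary \ref{quiver}), which extends the main result of \cite{ARS}.

The fourth main result is that the $\J$-order of $\Styl_n$ is NP-complete (Theorem \ref{NP}). Hence, unless $\mathrm P=\mathrm{NP}$, there is no criterion that can be checked in polynomial time. We prove it by embedding the two-sided weak order of a symmetric group, which we show to be NP-complete as well.

One result of \cite{AR} does not extend: in type $C_2$, the plactic and idempotent relations no longer suffice (Remark \ref{pres}). We do not give a presentation in general.

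Several earlier ideas enter. Theorem \ref{schensted} is modelled on Littelmann's description of Cartan components by defining chains \cite{L3}. The orbits were classified by Renner, and their closures by Pennell, Putcha and Renner \cite{Re,PPR}. The poset of orbits in $\ov B$ is studied in \cite{CC} for matrices, where its relation with set partitions appears, and in \cite{CHW} for the symplectic monoid. Demazure-type products of rook matrices are studied in \cite{GH}. Our map was suggested by the interpretation of the Knuth relations through Mirkovi\'c--Vilonen cycles \cite{GLN}, which we do not use. The rank formula of Corollary \ref{rook} is close to Tiskin's theory of string comparison \cite{T} and to the tropical representation of \cite{AiR}. The $\J$-order of the gossip monoid was shown to be NP-complete in \cite{FJK}, and our reduction is of a kind familiar in scheduling theory \cite{GJTY}.

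{\bf A remark} on conventions: paths are read from right to left, and $B$ is the Borel subgroup of the negative roots. With these choices, the case of $\GL_n$ agrees with the usual conventions for tableaux, and $B$ is lower triangular. Varieties are complex, and a bar denotes Zariski closure.

\section{Faces}\label{faces}

Let $G$ be a connected reductive group, with maximal torus $T$, cocharacter lattice $X_*$, simple roots $\alpha_i$, and Weyl group $W$, generated by the simple reflections $s_i$. A vector $\mu$ of $X_*\otimes\mathbb R$ is {\it dominant} if $\langle\mu,\alpha_i\rangle\geq0$ for all $i$. We write $\ell$ for the length, $\leq$ for the Bruhat order, $W_J$ for a standard parabolic subgroup, and $W^J$ for the set of minimal representatives of $W/W_J$; see \cite{BB}.

Fix a $W$-stable rational polyhedral cone $C\subset X_*\otimes\mathbb R$, which contains no line and has nonempty interior. Every root system occurs: add a central torus to a semisimple group, and take the cone over a full-dimensional Weyl polytope.

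For a face $F$ of $C$, let $F^\perp$ be the face of the dual cone $C^\vee$ orthogonal to $F$. Let $\omega_F$ be the sum of the primitive generators of the rays of $F^\perp$. Then
$$
F=\{\mu\in C\mid\langle\mu,\omega_F\rangle=0\},\qquad \omega_{wF}=w\,\omega_F\quad(w\in W).
$$
A {\it type} is a $W$-orbit of faces. Each type $\tau$ contains a unique face $F$ with $\omega_F$ antidominant, called {\it standard}. The stabilizer of $F$ is a standard parabolic subgroup $W_{J(F)}$, and we order $\tau\simeq W/W_{J(F)}$ by the Bruhat order. Its minimum is $F$, and its maximum is denoted by $\max\tau$. For a standard face $F$, we put
$$
I(F)=\bigcap_K J(K),
$$
where $K$ runs over the standard faces containing $F$.

For $G=\GL_n$ we always take $C=\mathbb R_{\geq0}^n$, with basis $\varepsilon_1,\ldots,\varepsilon_n$. Faces are then the subsets of $[n]$, that is, the columns. A type consists of the columns of a given height $k$, ordered entry by entry, and its standard face is $[k]$.

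For any face $H$, one has $s_iH>H$ if and only if $\langle\alpha_i^\vee,\omega_H\rangle<0$. When $i$ is fixed, we write $H^+$ for the larger and $H^-$ for the smaller of the two faces $H,s_iH$. By the lifting property of the Bruhat order, both maps $H\mapsto H^\pm$ are order-preserving.

\begin{lemma}\label{sign}
Let $\mu\in H$.

(i) If $\langle\mu,\alpha_i\rangle>0$, then $H=H^-$. If $\langle\mu,\alpha_i\rangle<0$, then $H=H^+$.

(ii) If $\langle\mu,\alpha_i\rangle\geq0$, then $s_i\mu\in H^+$. If $\langle\mu,\alpha_i\rangle\leq0$, then $s_i\mu\in H^-$.
\end{lemma}

\begin{proof}
Since $s_i\mu\in C$, we have $0\leq\langle s_i\mu,\omega_H\rangle=-\langle\mu,\alpha_i\rangle\langle\alpha_i^\vee,\omega_H\rangle$. This gives (i). If $\langle\mu,\alpha_i\rangle\neq0$, then (ii) follows from (i). Otherwise $s_i\mu=\mu$ lies in both $H$ and $s_iH$.
\end{proof}

\begin{lemma}\label{standard}
(i) The smallest face containing a dominant vector of $C$ is standard.

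(ii) Let $F\subseteq K$ be standard faces. The faces of the type of $K$ that contain $F$ are the $zK$, $z\in W_{J(F)}$.
\end{lemma}

\begin{proof}
(i) Let $H$ be the smallest face containing the dominant vector $\lambda$. If $s_iH<H$, then $\langle\lambda,\alpha_i\rangle=0$ by Lemma \ref{sign}. Thus $s_i$ fixes $\lambda$, hence $H$, a contradiction.

(ii) Clearly $zK\supseteq F$. Conversely, let $K'\supseteq F$ have the type of $K$. We may assume that $K'$ is minimal in its $W_{J(F)}$-orbit, so that $s_iK'\geq K'$ for $i\in J(F)$. If $i\notin J(F)$, then $s_iF>F$. So $F$ is not orthogonal to $\alpha_i$, and by Lemma \ref{sign} it contains some $\mu$ with $\langle\mu,\alpha_i\rangle>0$. As $\mu\in K'$, we get $s_iK'\geq K'$ again. Hence $K'$ is standard, and $K'=K$.
\end{proof}

\section{The plactic monoid}\label{plactic}

A {\it letter} is a nonzero rational vector of $C$. A word $u=\mu_1\cdots\mu_r$ represents the piecewise linear path which starts at $0$ and follows successively $\mu_r,\ldots,\mu_1$. Words representing the same path are identified; in other words, a letter may be cut into positively proportional letters. The {\it weight} of a word is the sum of its letters, and its {\it $i$-height} is the pairing of its weight with $\alpha_i$. A word is {\it dominant} if all its suffixes have dominant weight.

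We use Littelmann's root operators $\tilde e_i,\tilde f_i$ for the dual group of $G$, whose weight lattice is $X_*$. For $\lambda\in C\cap X_*$ dominant, they generate from the one-letter word $\lambda$ the set $\mathbb B(\lambda)$ of {\it Lakshmibai--Seshadri paths}. Let $\Pi$ be the monoid of words generated by all the sets $\mathbb B(\lambda)$. We need the following facts \cite{L1,L2,L3}.

(L1) The letters of an element of $\mathbb B(\lambda)$ are positive multiples of $w_1\lambda,\ldots,w_r\lambda$, with $w_1<\cdots<w_r$ in $W/W_\lambda$, where $W_\lambda$ is the stabilizer of $\lambda$. Each one-letter word $w\lambda$ is in $\mathbb B(\lambda)$.

(L2) The set $\Pi$ is stable under the root operators. When one of them is defined on $u\in\Pi$, it applies $s_i$ to the letters of one factor $m$ of $u=xmy$. For $\tilde f_i$, the letters of $m$ have $i$-height $\geq0$, and $y$ has minimal $i$-height among the suffixes of $u$. For $\tilde e_i$, the letters of $m$ have $i$-height $\leq0$, and $my$ has minimal $i$-height among the suffixes. (This simple form of the operators is due to the integrality of the local minima of the heights.)

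(L3) Each $u\in\Pi$ is connected by root operators to a unique dominant word, whose weight $\lambda(u)\in C$ is called the {\it shape} of $u$. There is a unique crystal isomorphism from the connected component of $u$ onto $\mathbb B(\lambda(u))$. Let $P(u)$ be the image of $u$. The relation $P(u)=P(v)$ is a congruence of $\Pi$.

The quotient is the {\it plactic monoid} $\Plax(C)$. For $\GL_n$, identify $a\in[n]$ with $\varepsilon_a$. Then each element of $\Pi$ is congruent to a word on $[n]$, and $\Plax(C)$ is the classical plactic monoid \cite{LLT}. The strictly decreasing word on a set $F$ is congruent to the single letter $\sum_{a\in F}\varepsilon_a$.

For each face $F$ we choose a point $\mu_F\in X_*$ in its relative interior, viewed as an element of $\Pi$ (the empty word if $F=\{0\}$).

\section{Schensted's theorem in all types}

Let $\tau$ be a type. A {\it $\tau$-cover} of the word $\mu_1\cdots\mu_r$ is a sequence $H_1\leq\cdots\leq H_r$ in $\tau$ such that $\mu_k\in H_k$ for each $k$. Cutting letters does not affect the existence of a cover.

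\begin{theorem}\label{schensted}
Let $F$ be a standard face, of type $\tau$. A word $u\in\Pi$ has a $\tau$-cover if and only if $\lambda(u)\in F$.
\end{theorem}

For $\GL_n$ and $F=[k]$, the condition $\lambda(u)\in F$ means that the tableau of $u$ has at most $k$ rows. A cover splits $u$ into $k$ weakly increasing subwords: the $j$-th one consists of the letters which are the $j$-th smallest element of their face.

\begin{lemma}\label{stable}
The set of words of $\Pi$ having a $\tau$-cover is stable under the root operators.
\end{lemma}

\begin{proof}
Let $(H_k)$ be a cover of $u=xmy$, factorized as in (L2).

Consider $\tilde f_i$. Letters of $i$-height $0$ are fixed by $s_i$, so we may transfer those at the left end of $y$ into $m$. By minimality, $y$ is then empty or begins with a letter of negative $i$-height. The face of this letter satisfies $H=H^+$, by Lemma \ref{sign} (i). Replace $H_k$ by $H_k^+$ for each letter of $m$. The new sequence is increasing: inside $m$ and between $m$ and $y$, because $H\mapsto H^+$ is order-preserving; between $x$ and $m$, because $H\leq H^+$. By Lemma \ref{sign} (ii), it is a cover of $\tilde f_iu$.

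For $\tilde e_i$, transfer into $m$ the letters of $i$-height $0$ at the right end of $x$. Then $x$ is empty or ends with a letter of positive $i$-height, whose face satisfies $H=H^-$. Replacing $H_k$ by $H_k^-$ for each letter of $m$ gives in the same way a cover of $\tilde e_iu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schensted}]
By Lemma \ref{stable} and (L3), we may assume that $u=\mu_1\cdots\mu_r$ is dominant and nonempty. Then $\lambda(u)=\sum_k\mu_k$. If this sum lies in the face $F$, so does each $\mu_k$, and the constant sequence $F$ is a cover.

Conversely, choose a cover with $H_r$ minimal. Suppose that $H_r\neq F$, so that $s_iH_r<H_r$ for some $i$. Let $j$ be smallest such that $s_iH_k<H_k$ for all $k\geq j$. The letters $\mu_j,\ldots,\mu_r$ have $i$-height $\leq0$ by Lemma \ref{sign}. Since $u$ is dominant, they all have $i$-height $0$. Hence $\mu_k\in H_k^-$ for $k\geq j$. Moreover, if $j>1$, then $H_{j-1}=H_{j-1}^-\leq H_j^-$. Replacing $H_k$ by $H_k^-$ for $k\geq j$ thus gives a cover with a smaller last face, a contradiction. Therefore $H_r=F$. Then all the $H_k$ are equal to $F$, and $\lambda(u)\in F$.
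\end{proof}

\section{The stylic monoid}

For $u\in\Pi$, let $d(u)$ be the smallest face containing $\lambda(u)$. It is standard, by Lemma \ref{standard}. Define the {\it stylic congruence} of $\Pi$ by
$$
u\equiv v\iff d(xuy)=d(xvy)\ \text{ for all }x,y\in\Pi.
$$
The {\it stylic monoid} is $\Styl(C)=\Pi/{\equiv}$. By (L3), it is a quotient of $\Plax(C)$.

For $\GL_n$ one has $d(u)=[k]$, where $k$ is the height of the first column of the tableau of $u$. Hence $\Styl(C)=\Styl_n$, by the syntacticity theorem of \cite[Section 13]{AR}. We recover the action on columns in Section \ref{columns}.

\subsection{Borel orbits}

Let $M$ be the normal reductive monoid with zero, with unit group $G$, in which $\mu\in X_*$ has a limit $\lim_{t\to0}\mu(t)$ if and only if $\mu\in C$. For $\GL_n$, it is the monoid of all $n\times n$ matrices. We use the following facts; see \cite{Re} for (M1), and \cite{PPR,Pu} and \cite[Chapter 8]{Re} for (M2).

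(M1) The limit of $\mu$ depends only on the smallest face $F$ containing $\mu$. It is an idempotent $e_F\in\ov T$. One has $we_Fw^{-1}=e_{wF}$, and $e_Fe_K=e_Ke_F=e_K$ if $F\subseteq K$. Every irreducible $G$-module with weights in $C^\vee$ extends to $M$. In such a module, $e_F$ is the projection onto the sum of the weight spaces with weight in $F^\perp$.

(M2) Each $B\times B$-orbit of $M$ is $Bxe_Fy^{-1}B$ for a unique triple with $F$ standard, $x\in W^{I(F)}$ and $y\in W^{J(F)}$. Denote its closure by $Z_F(x,y)$. Then $Z_F(x,y)\subseteq\ov B$ if and only if $x\leq y$. Moreover, $Z_F(x,y)\subseteq Z_F(x',y)$ if and only if $x\leq x'$, and the codimension is then $\ell(x')-\ell(x)$.

Let $\Orb$ be the set of $B\times B$-orbit closures contained in $\ov B$. As there are finitely many orbits, these are exactly the irreducible closed $B\times B$-stable subsets of $\ov B$. Hence $\Orb$ is a monoid for the product
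$$
Z*Z'=\ov{ZZ'},
$$
with identity $\ov B$. Since $\ov B\,Z\,\ov B=Z$, we have
\begin{equation}\label{decr}
Z*Z'\subseteq Z\cap Z'.
\end{equation}
In particular, $E_F=\ov{Be_FB}$ is idempotent for every face $F$. Define a homomorphism $\Phi:\Pi\to\Orb$ by
$$
\Phi(\mu_1\cdots\mu_r)=E_{F_1}*\cdots*E_{F_r},
$$
where $F_k$ is the smallest face containing $\mu_k$.

\begin{theorem}\label{main}
The homomorphism $\Phi$ induces an isomorphism from $\Styl(C)$ onto $\Orb$.
\end{theorem}

To prove it, we let $\Orb$ act on Schubert varieties.

\subsection{Action on Schubert varieties}

For each type $\tau$, let $V_\tau$ be the irreducible $G$-module whose extreme weights are the $\omega_H$, $H\in\tau$. Let $v_H$ be a vector of weight $\omega_H$. Let $\Sigma_H$ be the closure of $\mathbb C\,Bv_H$, which is the affine cone over a Schubert variety. Then $v_K\in\Sigma_H$ if and only if $K\leq H$. Add to $\tau$ a smallest element $-\infty$, with $\Sigma_{-\infty}=\{0\}$.

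For $Z\in\Orb$, the closure of $Z\Sigma_H$ is an irreducible $B$-stable cone contained in $\Sigma_H$. It is therefore equal to $\Sigma_{Z(H)}$, for some $Z(H)\leq H$. This defines an action of $\Orb$ on $\tau\cup\{-\infty\}$. The value $Z(H)$ increases with $H$, and with $Z$ for inclusion.

We call $L(Z)=xF$ and $R(Z)=yF$ the {\it left} and {\it right faces} of $Z=Z_F(x,y)$. Note that $xe_Fy^{-1}=we_R$, where $w=xy^{-1}$ and $R=R(Z)$, and that $L(Z)=wR$. Both faces of $E_H$ are equal to $H$.

\begin{lemma}\label{max}
With this notation, for $H\in\tau$,
$$
Z(H)=\max\{wK\mid K\in\tau,\ K\supseteq R,\ K\leq H\}.
$$
More precisely, either this set has a greatest element, which is $Z(H)$, or it is empty and $Z(H)=-\infty$.
\end{lemma}

\begin{proof}
Let $D$ be the closure of $we_R\Sigma_H$. It is a $T$-stable cone, and $\ov{BD}=\Sigma_{Z(H)}$. By (M1), $e_Rv_K$ is $v_K$ if $K\supseteq R$, and $0$ otherwise. Hence $D$ contains $v_{wK}$, and $wK\leq Z(H)$, for each $K$ as in the statement.

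Suppose that $H'=Z(H)\neq-\infty$. Then $D$ meets the cone over the open Schubert cell of $\Sigma_{H'}$. This cell contracts to its fixed point under a one-parameter subgroup of $T$, so that $v_{H'}\in D$. Put $K=w^{-1}H'$. Then $v_K$ lies in $\ov{e_R\Sigma_H}\subseteq\Sigma_H\cap e_RV_\tau$. Thus $K\leq H$ and $K\supseteq R$.
\end{proof}

\begin{lemma}\label{LR}
Let $Z\in\Orb$, with left and right faces $L,R$.

(i) One has $Z(R)=L$. If $Z(H)\neq-\infty$, then $\dim H\geq\dim R$. In case of equality, $H$ has the type of $R$, $H\geq R$, and $Z(H)=L$.

(ii) $Z*E_F=Z$ if and only if $F\subseteq R$; and $E_F*Z=Z$ if and only if $F\subseteq L$.

(iii) If $Y\in\Orb$ and $Y\subseteq Z$, then $\dim R(Y)\geq\dim R$.
\end{lemma}

\begin{proof}
(i) follows from Lemma \ref{max}.

(ii) If $F\subseteq R$, then $we_Re_F=we_R$, so that $Z\subseteq Z*E_F$; equality follows from (\ref{decr}). Likewise $e_Fwe_R=we_R$ if $F\subseteq L$. Conversely, if $Z*E_F=Z$, then $Z(E_F(R))=L$, and (i) forces $E_F(R)=R$. If $E_F*Z=Z$, then $E_F(L)=L$. By Lemma \ref{max}, these equalities imply $F\subseteq R$ and $F\subseteq L$ respectively.

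(iii) We have $Z(R(Y))\geq Y(R(Y))\neq-\infty$, and we apply (i).
\end{proof}

\begin{lemma}\label{faithful}
An element of $\Orb$ is determined by its actions on all the types.
\end{lemma}

\begin{proof}
Let $Z=Z_F(x,y)$. By Lemma \ref{LR} (i), the actions determine $R(Z)=yF$, hence $F$ and $y$. Let $K\supseteq F$ be standard. By Lemma \ref{standard} (ii), the faces of the type of $K$ containing $yF$ are the $yzK$, $z\in W_{J(F)}$. They are all $\geq yK$, because $y\in W^{J(F)}$. Lemma \ref{max} then gives $Z(yK)=xK$. So the coset $xW_{J(K)}$ is determined for each such $K$. Hence so is $xW_{I(F)}$, and therefore $x$.
\end{proof}

\subsection{Proof of the isomorphism}

Let $F$ be standard, $y\in W^{J(F)}$ and $x\leq y$. Call {\it admissible chain} from $x$ to $y$ a saturated Bruhat chain $x=x_0<\cdots<x_k=y$ such that the faces $x_jF$ are distinct. Such a chain always exists, by a result of Knutson, Lam and Speyer \cite[Proposition 2.5]{KLS}.

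\begin{lemma}\label{chain}
If $x\in W^{I(F)}$, then for each admissible chain from $x$ to $y$, all the $x_j$ are in $W^{I(F)}$, and
$$
Z_F(x,y)=E_{x_0F}*E_{x_1F}*\cdots*E_{x_kF}.
$$
\end{lemma}

\begin{proof}
We use induction on $k$. If $k=0$, then $ye_Fy^{-1}=e_{yF}$. Let $k\geq1$, and let $x'$ be the minimal element of $x_1W_{I(F)}$. Then $x\leq x'\leq x_1$, since the projection onto $W^{I(F)}$ preserves the order. Moreover $x'F=x_1F\neq xF$. Thus $x'=x_1$, and $x_1\in W^{I(F)}$.

By (M2), $Z=Z_F(x,y)$ has codimension $1$ in $Z_1=Z_F(x_1,y)$. By Lemma \ref{LR} (ii) and (\ref{decr}),
$$
Z=E_{xF}*Z\subseteq E_{xF}*Z_1\subsetneq Z_1.
$$
These varieties are irreducible, so $Z=E_{xF}*Z_1$. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $E_F=\Phi(\mu_F)$, Lemma \ref{chain} shows that $\Phi$ is surjective.

By Lemma \ref{max}, $E_F(H)$ is the greatest face $K\leq H$ containing $F$. It follows by induction on $r$ that, for $u=\mu_1\cdots\mu_r$ and $H,H'\in\tau$,
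\begin{equation}\label{cover}
H'\leq\Phi(u)(H)\iff u\text{ has a $\tau$-cover with }H'\leq H_1\leq\cdots\leq H_r\leq H.
\end{equation}
The only face of $\tau$ containing $\mu_H$ is $H$. So the right-hand side says that $\mu_{H'}u\mu_H$ has a $\tau$-cover. By Theorem \ref{schensted}, this depends only on $d(\mu_{H'}u\mu_H)$. Hence, if $u\equiv v$, then $\Phi(u)$ and $\Phi(v)$ have the same actions, and they are equal by Lemma \ref{faithful}.

Conversely, by (\ref{cover}), $\Phi(u)$ determines the types $\tau$ for which $u$ has a $\tau$-cover. By Theorem \ref{schensted}, $d(u)$ is the smallest of the standard faces of these types. Thus $\Phi(u)$ determines $d(u)$. As $\Phi$ is a homomorphism, $\Phi(u)=\Phi(v)$ implies $u\equiv v$.
\end{proof}

From now on we identify $\Styl(C)$ with $\Orb$.

\section{An action on columns}\label{columns}

Call {\it first column} of $u\in\Pi$ the smallest face $c(u)$ containing the leftmost letter of $P(u)$. The first column of the empty word is $\{0\}$.

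\begin{theorem}\label{action}
(i) One has $c(u)=L(\Phi(u))$.

(ii) The face $c(uv)$ depends only on $u$ and $c(v)$. Hence $u\cdot F=c(u\mu_F)$ defines an action of $\Plax(C)$ on the faces of $C$.

(iii) The monoid of transformations defined by this action is $\Styl(C)$.
\end{theorem}

\begin{proof}
(i) We may assume that $u=P(u)$ and that it is nonempty. By (L1), $Z=\Phi(u)$ is equal to $E_{K_1}*\cdots*E_{K_r}$, where the faces $K_1\leq\cdots\leq K_r$ have the same type and $K_1=c(u)$. Then $Z(K_r)=K_1$. Since $Z\subseteq E_{K_r}$, we have $\dim R(Z)\geq\dim K_r$. Lemma \ref{LR} (i) now gives $L(Z)=K_1$.

(ii) By Lemma \ref{LR} (i), the left face of any $Y\in\Orb$ is $Y(\max\tau)$, where $\tau$ is the unique type of least dimension for which this value is not $-\infty$. By Lemma \ref{max}, $Z'(\max\tau)$ is the greatest face of $\tau$ containing $L(Z')$. Hence all the values $(Z*Z')(\max\tau)$, and therefore $L(Z*Z')$, depend only on $Z$ and $L(Z')$. Finally, $c(\mu_F)=F$.

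(iii) By (i), $u\cdot H=L(Z*E_H)$ depends only on $Z=\Phi(u)$. Conversely, let $H\in\tau$. Then $(Z*E_H)(\max\tau)=Z(H)$, and $\dim R(Z*E_H)\geq\dim H$. By Lemma \ref{LR} (i), $Z(H)$ is equal to $u\cdot H$ if the latter face is in $\tau$, and to $-\infty$ otherwise. So the action of $u$ on faces determines $Z$, by Lemma \ref{faithful}.
\end{proof}

For $\GL_n$, let $\gamma_1,\ldots,\gamma_m$ be the columns of the tableau of $u$. Then $\Phi(u)=E_{\gamma_1}*\cdots*E_{\gamma_m}$. The left face of this element contains $\gamma_1$, and has the same type as $d(u)$, hence as $\gamma_1$. Thus $c(u)=\gamma_1$, and the action of Theorem \ref{action} is Schensted column insertion.

\section{Cardinality}

Theorem \ref{main} and (M2) have the following immediate consequence.

\begin{corollary}\label{card}
The monoid $\Styl(C)$ is finite, and
$$
|\Styl(C)|=\sum_{F\ \mathrm{standard}}\bigl|\{(x,y)\in W^{I(F)}\times W^{J(F)}\mid x\leq y\}\bigr|.
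$$
\end{corollary}

When $I(F)$ is empty, the pairs counted here also index the projected Richardson varieties of the flag variety of type $J(F)$; for a Grassmannian, these are the positroid varieties \cite{KLS}.

For $\GL_n$, each orbit contains a unique {\it rook matrix}, that is, a $0,1$-matrix with at most one $1$ in each row and each column. The left and right faces are the sets of its zero rows and of its zero columns.

\begin{corollary}\label{rook}
The monoid $\Styl_n$ is in bijection with the lower triangular $n\times n$ rook matrices. The matrix of a word $u$ is characterized as follows. For each interval $D\subseteq[n]$, the number of $1$'s in $D\times D$ is $|D|$ minus the maximal length of a strictly decreasing subword of $u$ with letters in $D$.
\end{corollary}

\begin{proof}
Taking the $D\times D$ block is a homomorphism of monoids of triangular matrices. It maps $E_{\{a\}}$ onto $E_{\{a\}}$ if $a\in D$, and onto all triangular matrices otherwise. So it maps $\Phi(u)$ densely into $\Phi(u')$, where $u'$ is the restriction of $u$ to $D$. The generic corank of $\Phi(u')$ is the cardinality of its left face $c(u')$. By Schensted's theorem, this is the stated length. The numbers of $1$'s in the blocks $D\times D$ determine a triangular rook matrix, by inclusion--exclusion.
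\end{proof}

Joining $j$ to $i+1$ for each $1$ in position $(i,j)$ turns these matrices bijectively into the partitions of $[n+1]$. We thus recover the Bell numbers of \cite{AR}.

\begin{remark}\label{pres}\rm
Let the dual group of $G$ be $\mathrm{GSp}_4$, and let $C$ be spanned by the weights $1<2<\bar2<\bar1$ of its vector representation. These are the letters of Lecouvey's plactic monoid of type $C_2$ \cite{Le}, here graded by the length. The cone $C$ is the cone over a square, and Corollary \ref{card} gives $1+13+10+1=25$ elements.

The standard ray has $J=\{2\}$ and $I=\emptyset$. There are two admissible chains from $s_2$ to $s_1s_2s_1$, passing through $s_1s_2$ and $s_2s_1$. By Lemma \ref{chain}, $1\,2\,\bar1\equiv1\,\bar2\,\bar1$. Now a weakly increasing word on the four letters is the only word on these letters in its plactic class. The relations $a^2=a$ keep it weakly increasing and preserve its set of letters. So this congruence does not follow from the plactic and idempotent relations.
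\end{remark}

\section{The $\J$-order}

Write $Y\leq_\J Z$ if $Y=A*Z*A'$ for some $A,A'\in\Orb$. By (\ref{decr}), this implies $Y\subseteq Z$. Hence $\leq_\J$ is an order; in other words, {\it $\Styl(C)$ is $\J$-trivial}.

\subsection{Grading}

\begin{theorem}\label{graded}
The element $Z$ covers $Y$ in the $\J$-order if and only if $Y$ has codimension $1$ in $Z$ and $(L(Y),R(Y))\neq(L(Z),R(Z))$. In particular, the $\J$-order of $\Styl(C)$ is graded, and the co-rank of an element is its codimension in $\ov B$.
\end{theorem}

In $\Styl_n$, the covering relations are therefore those covering relations of the Bruhat order on triangular rook matrices which change the set of zero rows or the set of zero columns. For example, if $a<b<c$ are consecutive letters, then $\Phi(abc)$ has codimension $1$ in $\Phi(ac)$, but these two elements have the same faces and are not $\J$-comparable. Comparison with \cite[Section 11.3]{AR} shows also that the number of boxes of an $N$-tableau is the codimension of its orbit.

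Fix $Z\in\Orb$, with left and right faces $L,R$, of type $\tau$. For $m\in M$, let $\Delta(m)$ be the coefficient of $v_L$ in $mv_R$, relative to the weight decomposition of $V_\tau$. For $\GL_n$, it is the minor on the rows outside $L$ and the columns outside $R$.

\begin{lemma}\label{minor}
Let $Y\in\Orb$ and $Y\subseteq Z$. If the faces of $Y$ are $L,R$, then $\Delta$ does not vanish at any point of the open orbit of $Y$. Otherwise $\Delta$ vanishes on $Y$.
\end{lemma}

\begin{proof}
The weights of $V_\tau$ lie in the convex hull of the $\omega_H$, $H\in\tau$, and only $\omega_R$ among these vertices is in the face $R^\perp$. Hence $e_R$ acts on $V_\tau$ as the projection onto the line of $v_R$. Suppose that the open orbit of $Y$ is $Bwe_RB$, with $wR=L$. Up to a nonzero constant, $\Delta(bwe_Rb')$ is then the product of the diagonal coefficient of $b$ at $v_L$ and that of $b'$ at $v_R$. Both are nonzero.

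Suppose now that $\Delta$ is not identically zero on $Y$. The coefficient of $v_L$ vanishes on $\Sigma_H$ unless $L\leq H$, so $L\leq Y(R)\leq Z(R)=L$. By Lemma \ref{LR} (i) and (iii), $R(Y)$ has the same dimension as $R$. Thus $R(Y)\leq R$ and $L(Y)=Y(R)=L$. Finally $Z(R(Y))\neq-\infty$, which gives $R\leq R(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{graded}]
Let $\mathcal D$ be the set of irreducible components of the zero set of $\Delta$ in $Z$. By Lemma \ref{minor}, this zero set is a proper $B\times B$-stable subset of $Z$. By Krull's principal ideal theorem, its components have codimension $1$. Hence $\mathcal D$ is exactly the set of elements $Y$ described in the statement.

1. We show that each $Y\in\mathcal D$ satisfies $Y<_\J Z$. Let $L',R'$ be its faces. Then
$$
Y=E_{L'}*Y*E_{R'}\subseteq E_{L'}*Z*E_{R'}\subseteq Z.
$$
If the last inclusion were an equality, Lemma \ref{LR} (ii) would give $L'\subseteq L$ and $R'\subseteq R$. By Lemma \ref{LR} (iii), we would get $(L',R')=(L,R)$, which is false. Since $Y$ has codimension $1$, it follows that $Y=E_{L'}*Z*E_{R'}$.

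2. We show that each $Z'<_\J Z$ satisfies $Z'\leq_\J Y$ for some $Y\in\mathcal D$. The monoid is generated by the $E_F$, so $Z'$ is obtained from $Z$ by successive multiplications by such elements. Consider the first one that changes $Z$, and assume that it is on the right; the other case is symmetric. It produces $Z''=Z*E_F\neq Z$, with $Z'\leq_\J Z''$. By Lemma \ref{LR} (ii), $F$ is contained in $R(Z'')$ and not in $R$. By Lemma \ref{minor}, $Z''\subseteq Y$ for some $Y\in\mathcal D$. Then
$$
Z''=Z''*E_F\subseteq Y*E_F\subseteq Z*E_F=Z''.
$$
Hence $Z''=Y*E_F\leq_\J Y$.

Distinct elements of $\mathcal D$ are incomparable, since they have the same dimension. By 1 and 2, they are the elements covered by $Z$.
\end{proof}

\subsection{Complexity}

The {\it two-sided weak order} on $\Sym_m$ is defined by: $u\preceq v$ if $v=aub$ for some permutations $a,b$ with $\ell(v)=\ell(a)+\ell(u)+\ell(b)$. Equivalently, $v=a*u*b$ for some $a,b$, where $*$ is the Demazure product.

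\begin{theorem}\label{NP}
The two following problems are NP-complete.

(i) Given $m$ and $u,v\in\Sym_m$, decide whether $u\preceq v$.

(ii) Given $n$ (in unary) and two words $u,v$ on $[n]$, decide whether $v\leq_\J u$ in $\Styl_n$.
\end{theorem}

In (ii) one may equally give the two elements as $N$-tableaux or as set partitions, since the conversions of \cite{AR} take polynomial time.

We need three lemmas. For the first one, cut the matrices of size $4m$ into $16$ blocks of size $m$. For $a\in\Sym_m$ and $i>j$, let $Z_{ij}(a)\in\Styl_{4m}$ be the orbit closure of the rook matrix whose only nonzero block is the permutation matrix $a$, in position $(i,j)$.

\begin{lemma}\label{embed}
One has $Z_{41}(v)\leq_\J Z_{32}(u)$ if and only if $u\preceq v$.
\end{lemma}

\begin{proof}
Let $B_m$ be the lower triangular Borel subgroup of $\GL_m$, and let $\Omega_a$ be the closure of $B_maB_m$ in the space of $m\times m$ matrices. Recall that $\ov{\Omega_a\Omega_b}=\Omega_{a*b}$. A matrix in $Z_{ij}(a)$ has nonzero blocks only in positions $(i',j')$ with $i'\geq i$ and $j'\leq j$, and its blocks in position $(i,j)$ fill a dense subset of $\Omega_a$. Block multiplication gives
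$$
Z_{43}(a)*Z_{32}(u)*Z_{21}(b)=Z_{41}(a*u*b).
$$
This proves that the condition is sufficient.

Conversely, let $Z_{41}(v)=A*Z_{32}(u)*A'$. Let $r$ be the rook matrix of $Z_{32}(u)$. As $A,A'$ are $B\times B$-stable, $Z_{41}(v)$ is the closure of $ArA'$. For $p\in A$ and $p'\in A'$, the $(4,1)$ block of $prp'$ is $p_{43}\,u\,p'_{21}$. Let $\Omega$ be the closure of the set of the $p_{43}$, and $\Omega'$ that of the set of the $p'_{21}$. Both are irreducible and $B_m\times B_m$-stable, and $\ov{\Omega u\Omega'}=\Omega_v$. Since $\Omega_v$ contains invertible matrices, so do $\Omega$ and $\Omega'$. Hence $\Omega=\Omega_a$ and $\Omega'=\Omega_b$ for some permutations $a,b$, and $v=a*u*b$.
\end{proof}

Given $v\in\Sym_m$, order $[m]$ by: $p\lhd p'$ if $p<p'$ and $v(p)<v(p')$. Let $c=(c_1,\ldots,c_k)$ be a composition of $m$. A {\it schedule} of profile $c$ is a map $f:[m]\to[k]$ with $|f^{-1}(t)|=c_t$ for each $t$, such that $p\lhd p'$ implies $f(p)<f(p')$. Let $w_c$ be the permutation which reverses each of the consecutive intervals of $[m]$ of lengths $c_1,\ldots,c_k$.

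\begin{lemma}\label{schedule}
One has $w_c\preceq v$ if and only if there exists a schedule of profile $c$.
\end{lemma}

\begin{proof}
The lengths add up in $v=aw_cb$ if and only if, for each pair $p<p'$, the relative order of the images of $p,p'$ changes at most once along the sequence of permutations $1,\,b,\,w_cb,\,v$.

Suppose that this holds. Let $f(p)$ be the index of the interval containing $b(p)$. If $p\lhd p'$, the relative order never changes. So $b(p)<b(p')$, and these two numbers are in different intervals. Thus $f$ is a schedule.

Conversely, given a schedule $f$, let $b$ be the permutation ranking the elements $p$ by the lexicographic order of the pairs $(f(p),p)$. Let $p<p'$. If $f(p)<f(p')$, the relative order does not change in the first two steps. If $f(p)\geq f(p')$, it changes exactly once in the first two steps. In that case $p\lhd p'$ is false, so $v(p)>v(p')$ and there is no change in the third step.
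\end{proof}

Consider positive integers $n_1,\ldots,n_h$, called the sizes of {\it items} $1,\ldots,h$, with sum $qS$. It is NP-hard to decide whether the items can be split into $q$ groups of total size $S$, even when the numbers are written in unary; indeed, this problem contains 3-Partition \cite{GJ}.

To item $i$, associate the direct sum of $2q+1$ decreasing permutations, of lengths
$$
n_i,\ 2n_i,\ n_i,\ 2n_i,\ \ldots,\ n_i.
$$
We call them the {\it levels} of the item. Let $v$ be the skew sum of these $h$ permutations; it lies in $\Sym_m$, with $m=(3q+1)qS$. Thus $p\lhd p'$ if and only if $p,p'$ belong to the same item and $p$ is in an earlier level than $p'$. Define a composition $c$ of $m$ by
$$
c_{3j-2}=S,\qquad c_{3j-1}=(q+j)S,\qquad c_{3j}=(2q-j)S\qquad(j=1,\ldots,q).
$$

\begin{lemma}\label{partition}
There exists a schedule of profile $c$ if and only if the items can be split into $q$ groups of total size $S$.
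\end{lemma}

\begin{proof}
We say that $p$ is {\it done} at step $f(p)$. An element is {\it available} if it is not yet done and all its predecessors are done. The steps $3j-2,3j-1,3j$ form {\it round} $j$.

Given a schedule, we show by induction that the following holds before round $j$. Each item is either {\it waiting}, with exactly its first $2j-2$ levels done, or {\it advanced}, with exactly its first $2j-1$ levels done; and the advanced items have total size $(j-1)S$. This is clear for $j=1$.

Assume it for some $j\leq q$. The number of available elements is then
$$
(q-j+1)S+2(j-1)S=(q+j-1)S.
$$
At step $3j-2$, $S$ of them are done. Completing the current level of a waiting item makes twice as many elements available, and completing that of an advanced item makes half as many available. Nothing else makes an element available. So at most $(q+j)S$ elements are available after this step. Equality holds only if the step consists of the entire current levels of some waiting items, of total size $S$. Since $c_{3j-1}=(q+j)S$, equality must hold. These items form the $j$-th group, and we now call them advanced.

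Step $3j-1$ must do all the available elements. After it, $jS+2(q-j)S=c_{3j}$ elements are available, so step $3j$ also does all of them. This proves the assertion for $j+1$. After round $q$, we have obtained $q$ disjoint groups of total size $S$.

Conversely, given the groups, do the current levels of the $j$-th group at step $3j-2$, and all the available elements at steps $3j-1$ and $3j$. The same computation shows that this is a schedule of profile $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NP}]
Problem (i) is clearly in NP, and it is NP-hard by Lemmas \ref{schedule} and \ref{partition}.

By \cite[Sections 6 and 7]{AR}, each element of $\Styl_n$ is represented by a word of length at most $n(n+1)/2$, and equality in $\Styl_n$ is tested in polynomial time by computing $N$-tableaux. Hence (ii) is in NP.

Lemma \ref{embed} reduces (i) to (ii), provided that a word representing a given triangular rook matrix can be found in polynomial time. For this, write the matrix as $xe_Fy^{-1}$, as in (M2), and construct an admissible chain from $x$ to $y$ one step at a time. At each step, try all transpositions to find an element $x_{j+1}\leq y$ covering $x_j$, with $x_{j+1}F\neq x_jF$. One exists as long as $x_j\neq y$, since there is an admissible chain from $x_j$ to $y$. There are $O(n^2)$ steps, and the Bruhat order is tested in polynomial time. By Lemma \ref{chain}, the product of the strictly decreasing words on the sets $x_jF$ is the required word.
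\end{proof}

\section{Idempotents and the quiver}

We recall some results of Denton, Hivert, Schilling and Thi\'ery on a finite $\J$-trivial monoid \cite[Section 3]{DHST}. The simple modules of its algebra are indexed by the idempotents. For an element $z$, let $l(z)$ and $r(z)$ be the smallest idempotents fixing $z$ on the left and on the right. The Cartan matrix counts the elements $z$ with given $l(z)$ and $r(z)$. The quiver has one arrow from $l(z)$ to $r(z)$ for each non-idempotent $z$ having no {\it compatible factorization}. The latter is a factorization $z=z'z''$ into two non-idempotents, with $l(z')=l(z)$, $r(z')=l(z'')$ and $r(z'')=r(z)$.

\begin{corollary}\label{quiver}
(i) The idempotents of $\Styl(C)$ are the $E_H$, where $H$ is a face of $C$.

(ii) The Cartan number of two faces of different types is $0$. For $F$ standard and $y\in W^{J(F)}$, that of $(H,yF)$ is the number of $x\in W^{I(F)}$ with $x\leq y$ and $xF=H$.

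(iii) The quiver has one arrow from $xF$ to $yF$ for each standard face $F$ and each pair $(x,y)\in W^{I(F)}\times W^{J(F)}$ such that $y$ covers $x$ in the Bruhat order.
\end{corollary}

\begin{proof}
(i) Let $Z=Z_F(x,y)$. If $x=y$, then $Z=E_{yF}$. If $x<y$, then $xF<yF$, because $y$ is minimal in its coset. In that case $(Z*Z)(yF)=Z(xF)=-\infty$, and $Z$ is not idempotent.

(ii) By Lemma \ref{LR} (ii), $l(Z)=E_{L(Z)}$ and $r(Z)=E_{R(Z)}$.

(iii) Suppose that $\ell(y)-\ell(x)\geq2$. Lemma \ref{chain} gives $Z=(E_{xF}*E_{x_1F})*Z_F(x_1,y)$. The first factor maps $x_1F$ to $xF$, so its faces are $xF$ and $x_1F$, by Lemma \ref{LR}. This factorization is therefore compatible.

Suppose that $Z=Z'*Z''$ is a compatible factorization. By the proof of (i), $L(Z'')=R(Z')$ differs from $L(Z')=L(Z)$. Hence $Z\subsetneq Z''\subsetneq E_{yF}$, and (M2) gives $\ell(y)-\ell(x)\geq2$.
\end{proof}

\end{document}
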